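\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,url}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\claim}[2]{\medskip\noindent\textbf{Claim #1.} #2\par\smallskip\noindent\emph{Proof of Claim #1.}}
\newcommand{\claimend}{\hfill{\tiny$\blacksquare$}\par\medskip}

\title{A 2-factor of a 3-connected cubic graph needs at most\\ one pentagon for every ten vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a 3-edge-connected cubic graph of order $n$, other than the Petersen graph. It is known that $G$ admits a 2-factor without triangles, but circuits of length five cannot always be avoided. Candr\'akov\'a and Luko\v{t}ka conjectured that $G$ admits a 2-factor with at most $n/9$ such circuits. In this paper, we show that $G$ admits a 2-factor with no triangles and at most $n/10$ circuits of length five. This proves the conjecture, and shows that its constant is not the right one. Our bound is exact: for every even $n\geq 22$, there is a 3-edge-connected cubic graph of order $n$ all of whose 2-factors contain at least $\lfloor n/10\rfloor$ circuits of length five.
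\end{abstract}

\section{Introduction}

By Petersen's theorem \cite{petersen}, every bridgeless cubic graph has a perfect matching, and hence a 2-factor. Applications often require a 2-factor with few short circuits. Circuits of length at most four cause little trouble. Kaiser and \v{S}krekovski \cite{KS} showed that every bridgeless cubic graph has a 2-factor meeting all minimal edge-cuts of size 3 or 4. In a 3-edge-connected cubic graph other than $K_4$, such a 2-factor has no triangles and no circuits of length four.

Circuits of length five, which we shall call \emph{pentagons}, are different, since every 2-factor of the Petersen graph consists of two of them. DeVos, Mkrtchyan and Petrosyan \cite{DMP} proved that no other connected bridgeless cubic graph has only pentagons in all of its 2-factors. It is therefore natural to ask how many pentagons can be unavoidable. The pentagons of a 2-factor are the delicate case in work on oddness \cite{LMMS}, on short cycle covers \cite{CLcovers}, and on covering edges by three perfect matchings \cite{Mazak}.

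The \emph{$5$-cyclicity} $\omega_5(G)$ of a bridgeless cubic graph $G$ is the least number of pentagons in a 2-factor of $G$. Building on a method of Luko\v{t}ka, M\'a\v{c}ajov\'a, Maz\'ak and \v{S}koviera \cite{LMMS}, Candr\'akov\'a and Luko\v{t}ka obtained the following bounds.

\begin{theorem}[\cite{CL}]\label{theorem CL}
Let $G$ be a connected bridgeless cubic graph of order $n$, other than the Petersen graph.
\begin{enumerate}
\item[(i)] We have $\omega_5(G)\leq 2(n-2)/15$, with equality for infinitely many graphs.
\item[(ii)] If $G$ is 3-edge-connected, has girth 5, and has no non-trivial 3-edge-cut separating a 3-edge-colourable subgraph, then $\omega_5(G)\leq n/9$.
\item[(iii)] If $G$ is cyclically 4-edge-connected and has girth 5, then $\omega_5(G)\leq n/10$.
\end{enumerate}
\end{theorem}

The graphs attaining the bound in (i) have many 2-edge-cuts. The additional hypotheses in (ii) cannot be removed by the usual reductions of short circuits, because these may create 2-edge-cuts. This left the following conjecture.

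\begin{conjecture}[Candr\'akov\'a--Luko\v{t}ka \cite{CL}]\label{conjecture CL}
Every 3-edge-connected cubic graph of order $n$, other than the Petersen graph, has a 2-factor with at most $n/9$ pentagons.
\end{conjecture}

We prove that the bound $n/10$ of Theorem \ref{theorem CL}(iii) in fact holds for every graph in Conjecture \ref{conjecture CL}, and that it is best possible in this class. We do not determine the best constant for cyclically 4-edge-connected graphs.

Two ingredients of the proof come from earlier work. Bounding the number of pentagons by averaging over the perfect matching polytope is the method of \cite{LMMS}. The possible surroundings of a vertex lying on four pentagons were listed in \cite{CL} for graphs of girth 5, where they are also handled by discharging. We add two steps. First, we replace these surroundings by a pair of adjacent vertices whenever this preserves 3-edge-connectivity, so that discharging is needed only in a very restricted situation. Second, we average with non-uniform weights, which brings the constant down from $1/9$ to $1/10$.

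\subsection{Important definitions and notation}

All graphs are finite and simple. A \emph{circuit} is a connected 2-regular subgraph. For a set $S$ of vertices, $\partial S$ denotes the set of edges with exactly one endvertex in $S$, and for a subgraph $H$ we write $\partial H$ for $\partial V(H)$. In a cubic graph, $|\partial S|$ and $|S|$ have the same parity. Paths and circuits are written as sequences of vertices.

We denote the Petersen graph by $P$, and the graph obtained from it by deleting a vertex by $P^-$. We shall use the following standard facts.
\begin{enumerate}
\item[(P1)] Every edge of $P$ lies in a perfect matching, and every 2-factor of $P$ consists of two induced pentagons.
\item[(P2)] The graph $P^-$ is Hamiltonian, each of its edges lies on a pentagon, and its three vertices of degree 2 are pairwise at distance 3.
\end{enumerate}

A \emph{fractional perfect matching} of a graph is a non-negative weighting $x$ of its edges such that $x(\partial\{v\})=1$ for every vertex $v$, and $x(\partial S)\geq 1$ for every set $S$ of odd size. By Edmonds' theorem \cite{Edmonds}, for every such $x$ there is a random perfect matching which contains each edge $e$ with probability $x(e)$. In a bridgeless cubic graph, the constant weighting $1/3$ is a fractional perfect matching.

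\begin{definition}
A pentagon $C$ in a cubic graph is \emph{free} if it is induced and no vertex outside $C$ has two neighbours on $C$. A 2-factor of a cubic graph of order $n$ is \emph{frugal} if it has no triangles and at most $n/10$ pentagons.
\end{definition}

\section{Pentagons in 3-connected cubic graphs}

In the arXiv version of \cite{CL}, it is suggested that the bound $n/9$ is attained by joining up an even number of copies of $P^-$. However, by (P2), such a graph has a 2-factor consisting of circuits of length 9. To force a pentagon inside a copy of $P^-$, one has to make the 2-factor pass through that copy. The following construction does so at the price of one additional vertex per copy.

\begin{proposition}\label{proposition lower}
For every even $n\geq 22$, there is a 3-edge-connected cubic graph $G$ of order $n$ with $\omega_5(G)\geq\lfloor n/10\rfloor$.
\end{proposition}

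\begin{proof}
Let $m=\lfloor n/10\rfloor$ and $q=(n-8m)/2$, so that $q\geq\max\{m,3\}$. Take a 3-edge-connected bipartite cubic graph with colour classes $X_1$ and $X_2$ of size $q$, for instance the prism if $q$ is even, and the M\"obius ladder if $q$ is odd. Replace $m$ vertices of $X_1$ by copies of $P^-$, attaching the three edges at a replaced vertex to the three vertices of degree 2 of its copy. This operation preserves 3-edge-connectivity, and the resulting graph $G$ has order $2q+8m=n$.

The graph $G-X_2$ has $q=|X_2|$ components, all of odd order. Hence, every perfect matching $M$ of $G$ contains exactly one edge leaving each of them. On each copy of $P^-$, the matching $M$ therefore corresponds to a perfect matching of $P$. By (P1), the 2-factor complementary to $M$ has a pentagon inside that copy.
\end{proof}

For the upper bound we need the following estimate, which goes back to \cite{LMMS}.

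\begin{lemma}\label{lemma sixth}
Let $M$ be a random perfect matching of a 3-edge-connected cubic graph. Let $C$ be a triangle or a pentagon such that every edge of $\partial C$ belongs to $M$ with probability $1/3$. Then, the probability that $C$ is a circuit of the complementary 2-factor is at most $1/6$. It is zero unless $C$ is a free pentagon.
\end{lemma}

\begin{proof}
If $C$ is a circuit of the complementary 2-factor, then $\partial C\subseteq M$. Since $C$ has odd order, we always have $|M\cap\partial C|\geq 1$, and the expectation of $|M\cap\partial C|$ is $|\partial C|/3$. If $|\partial C|=3$, it follows that $|M\cap \partial C|=1$ with probability 1. Otherwise, $|\partial C|=5$ and $C$ is an induced pentagon. The probability $\rho$ that $\partial C\subseteq M$ then satisfies $1+4\rho\leq 5/3$, that is, $\rho\leq 1/6$. Moreover, $\rho=0$ unless $\partial C$ is a matching.
\end{proof}

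\subsection{Main result}

\begin{theorem}\label{theorem main}
Let $G$ be a 3-edge-connected cubic graph of order $n$, other than the Petersen graph. Then, $G$ has a 2-factor with no triangles and at most $n/10$ pentagons.
\end{theorem}

\begin{proof}
Suppose not, and let $G$ be a counterexample of minimum order $n$.

\claim{1}{We have $n\geq 14$.}
By Lemma \ref{lemma sixth}, applied with the constant weighting $1/3$, the graph $G$ has a 2-factor $F$ with no triangles, all of whose pentagons are free. If $n\leq 8$, there are no free pentagons. If $n=12$, then $F$ has at most one pentagon, since two would leave just two vertices uncovered. In both cases $F$ is frugal.

Suppose that $n=10$. As $F$ is not frugal, it consists of two pentagons, and these are joined by a perfect matching. If two consecutive vertices of one pentagon are matched to two consecutive vertices of the other, then $G$ has a Hamiltonian circuit, which is a frugal 2-factor. Otherwise, $G$ is the Petersen graph.
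\claimend

A subgraph of $G$ isomorphic to $P^-$ shall be called a \emph{fragment}.

\claim{2}{Fragments are induced and pairwise vertex-disjoint. A circuit which meets a fragment, but is not contained in it, has length at least 6.}
Let $Q$ be a fragment. If $Q$ were not induced, then $|\partial Q|=1$. If a vertex outside $Q$ had two neighbours in $Q$, then adding it to $Q$ would give a set of ten vertices left by at most two edges. Both are impossible. A circuit which meets $Q$ and is not contained in it therefore has two edges in $\partial Q$, at least one edge with both endvertices outside $Q$, and, by (P2), at least three edges in $Q$.

In particular, every pentagon meeting $Q$ lies in $Q$. Any other fragment is connected and is a union of pentagons, so if it met $Q$, it would be contained in $Q$.
\claimend

Let $U$ be the set of vertices lying in no fragment. By Claim 2, every pentagon lies either in a fragment or in $G[U]$. For $u\in U$, let $p(u)$ be the number of free pentagons through $u$. We say that $u\in U$ is \emph{heavy} if $p(u)\geq 4$.

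Two distinct free pentagons cannot share a path with three edges, since the fifth vertex of one would have two neighbours on the other. Consequently,
\begin{equation}\label{eq two}
\text{every path with two edges lies on at most two free pentagons.}
\end{equation}

\claim{3}{Let $v$ be a heavy vertex. Then, $p(v)=4$, and the set $B$ of vertices at distance at most 2 from $v$ has ten elements. These can be named $v$ and $v_i,a_i,b_i$, for $i\in\{1,2,3\}$, so that $G[B]$ consists of the edges $vv_i$, $v_ia_i$, $v_ib_i$, the edges $a_1a_2$, $b_1b_2$, $a_1a_3$, and exactly one of
\[b_1b_3\ \text{ (type I)},\qquad a_2b_3\ \text{ (type II)},\qquad b_2b_3\ \text{ (type III)}.\]}
Let $v_1,v_2,v_3$ be the neighbours of $v$. We may assume that two free pentagons contain the path $v_1vv_2$. As they are induced and share no path with three edges, they can be written as $vv_1a_1a_2v_2$ and $vv_1b_1b_2v_2$, where the seven vertices are distinct. Since both are free, $v_3$ is not one of these seven vertices, and $v$ is its only neighbour amongst them. Its other neighbours $a_3$ and $b_3$ are thus two further vertices, and $|B|=10$.

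By \eqref{eq two}, at least two free pentagons through $v$ contain $v_3$. Each of them is determined by an edge joining $\{a_3,b_3\}$ to $\{a_1,b_1,a_2,b_2\}$. By symmetry, we may assume that one of these edges is $a_1a_3$. Consider a second one.
\begin{itemize}
\item It is not incident to $a_1$, which already has three neighbours.
\item It is neither $b_1a_3$ nor $a_2a_3$, since the pentagons $vv_1a_1a_3v_3$ and $vv_1a_1a_2v_2$ are free.
\item It is not $b_2a_3$. Otherwise, the nine vertices of $B\setminus\{b_3\}$ would carry a fragment containing $v$; indeed, adding the edges $b_3b_1$ and $b_3a_2$ would produce the Petersen graph.
\end{itemize}
This leaves the three edges in the statement. There is no further edge in $G[B]$, for otherwise $|\partial B|\leq 2$. In particular, $p(v)=4$.
\claimend

Given a heavy vertex $v$, we keep the notation of Claim 3 and put $Y=V(G)\setminus B$. The four pentagons through $v$ cover $B$, and so $B\subseteq U$. Exactly four vertices of $B$ have a neighbour in $Y$. We call them \emph{terminals}, and denote the neighbour of a terminal $t$ in $Y$ by $t'$. The vertices $t'$ need not be distinct.

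A \emph{pairing} is a partition $\pi=\{s_1,s_2\}|\{t_1,t_2\}$ of the terminals into two pairs. It is \emph{blocked} if $Y$ has a partition $(Y_1,Y_2)$ with $s_1',s_2'\in Y_1$ and $t_1',t_2'\in Y_2$, such that exactly one edge joins $Y_1$ to $Y_2$. Let $G_\pi$ be obtained from $G-B$ by adding two adjacent vertices $s$ and $t$, together with the edges $ss_1'$, $ss_2'$, $tt_1'$ and $tt_2'$. For the moment, we allow $G_\pi$ to have parallel edges.

\claim{4}{At most one of the three pairings is blocked. If $\pi$ is not blocked, then $G_\pi$ is 3-edge-connected, and hence simple.}
Suppose that two different pairings are blocked. The common refinement of the corresponding partitions of $Y$ has four parts, each of which is incident to exactly one edge of $\partial B$. As $G$ is 3-edge-connected, each part sends at least two edges to the other three. Thus, at least four edges join different parts, whereas there are at most two such edges.

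Now let $S$ be a non-empty proper subset of $V(G_\pi)$ with $|\partial S|\leq 2$. The cut separates $s$ from $t$, since otherwise $G$ would have a cut of the same size. We may assume that $s\in S$ and $t\notin S$. If $s$ had a neighbour in $Y\setminus S$, then $S\setminus\{s\}$ would be a non-empty subset of $Y$ left by just one edge, which is impossible. Hence, $s_1',s_2'\in S$ and, similarly, $t_1',t_2'\notin S$. At most one edge joins $Y\cap S$ to $Y\setminus S$, and there must be one because $G$ has no 2-edge-cut. Therefore, $\pi$ is blocked.
\claimend

\begin{table}[ht]
\centering
\small
\begin{tabular}{llll}
\toprule
Type & Pairings & Covers with two ends & Covers with four ends\\
\midrule
I & $\{a_2,b_3\}|\{b_2,a_3\}$ & $a_2v_2vv_1a_1a_3v_3b_3b_1b_2$ & $a_2a_1v_1b_1b_3$ and $b_2v_2vv_3a_3$\\
 & & $a_2a_1v_1vv_2b_2b_1b_3v_3a_3$ & \\
 & & $b_2b_1v_1vv_2a_2a_1a_3v_3b_3$ & \\
 & & $a_3v_3vv_1a_1a_2v_2b_2b_1b_3$ & \\
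\midrule
II & $\{b_1,b_3\}|\{b_2,a_3\}$ & $b_1b_2v_2vv_1a_1a_2b_3v_3a_3$ & $b_1v_1a_1a_2b_3$ and $b_2v_2vv_3a_3$\\
 & & $b_2b_1v_1vv_2a_2a_1a_3v_3b_3$ & \\
 & & $a_3a_1a_2v_2b_2b_1v_1vv_3b_3$ & \\
 & & $b_1b_2$ and the circuit & \\
 & & \quad $vv_1a_1a_3v_3b_3a_2v_2$ & \\
\midrule
III & $\{b_1,a_3\}|\{a_2,b_3\}$ & $b_1v_1vv_2b_2b_3v_3a_3a_1a_2$ & (a) $b_1v_1a_1a_2$ and $a_3v_3vv_2b_2b_3$\\
 & $\{b_1,b_3\}|\{a_2,a_3\}$ & $b_1v_1vv_3b_3b_2v_2a_2a_1a_3$ & (b) $a_3v_3b_3$ and $b_1b_2v_2vv_1a_1a_2$\\
 & & $b_1v_1vv_3a_3a_1a_2v_2b_2b_3$ & \\
 & & $a_2v_2vv_3b_3b_2b_1v_1a_1a_3$ & \\
 & & $a_2v_2vv_3a_3a_1v_1b_1b_2b_3$ & \\
 & & $a_3a_1a_2v_2b_2b_1v_1vv_3b_3$ & \\
\bottomrule
\end{tabular}
\caption{Covers of $B$ by disjoint paths ending at terminals and, in one case, a circuit.}
\label{table covers}
\end{table}

\claim{5}{Every pairing listed in Table \ref{table covers} for the type of a heavy vertex is blocked. In particular, no heavy vertex is of type III.}
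The second statement follows from the first by Claim 4. Suppose that a listed pairing $\pi$ is not blocked. Then, $G_\pi$ is a 3-edge-connected cubic graph of order $n-8$. If it is not the Petersen graph, let $F'$ be a frugal 2-factor of $G_\pi$, which exists by the choice of $G$. If it is the Petersen graph, use (P1) to choose a 2-factor $F'$ which avoids the edge $st$.

We lift $F'$ to a 2-factor $F$ of $G$. We keep the edges of $F'$ inside $Y$, take the edges of $\partial B$ corresponding to edges of $F'$, and cover $B$ as follows.

\textbf{Case A.} The edge $st$ belongs to $F'$. Then, two edges of $\partial B$ have been taken, one at a terminal of each pair. The third column of Table \ref{table covers} contains a cover of $B$ whose ends are these two terminals. Using it, we either lengthen the circuit through $st$ by eight, or keep its length and add a circuit of length 8.

\textbf{Case B.} The edge $st$ does not belong to $F'$. Then, all four edges of $\partial B$ have been taken. For types I and II, we use the cover in the last column. Both of its paths have five vertices, and so every circuit of $F$ meeting $B$ has length at least 6. For type III with $b_1'\neq a_2'$, we use the cover (a), with the same conclusion.

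It remains to consider type III with $b_1'=a_2'=z$. Here, $z$ is adjacent to both $s$ and $t$. The circuit of $F'$ through $z$ consists of the path $szt$ and a path $R$ in $G[Y]$ from $a_3'$ to $b_3'$. We use the cover (b). Its longer path forms a circuit of length 8 with $z$. Its shorter path forms a circuit with $R$, of the same length as the circuit of $F'$ through $z$.

\smallskip
In every case, $F$ has no triangles and no more pentagons than $F'$. If $F'$ is frugal, then so is $F$. If $G_\pi$ is the Petersen graph, then we are in Case B, and its last subcase does not occur since $P$ has no triangles. Moreover, $s$ and $t$ lie on different pentagons of $F'$. Hence, every circuit of $F$ meets $B$ and has length at least 6, so $F$ is frugal once again. This is a contradiction.
\claimend

For $u\in U$, let $j(u)$ be the number of neighbours of $u$ which lie in fragments.

\claim{6}{We have $\sum_{u\in U}\bigl(p(u)+j(u)\bigr)\leq 3|U|$.}
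Give each $u\in U$ the charge $3-p(u)-j(u)$. If $j(u)=1$, then $p(u)\leq 2$ by \eqref{eq two}, and if $j(u)\geq 2$, then $p(u)=0$. Thus, a heavy vertex has charge $-1$, and every other vertex of $U$ has non-negative charge. We move one unit of charge to each heavy vertex without making any other charge negative.

Let $v$ be a heavy vertex. By Claim 5, it is of type I or II, and its listed pairing is blocked by a partition $(Y_1,Y_2)$. Let $g$ be the edge joining $Y_1$ to $Y_2$. Call a pentagon \emph{crossing} if it meets both $B$ and $Y$. Each terminal is incident to only one edge of $\partial B$, and so a circuit using all four edges of $\partial B$ has length at least 6. Hence, a crossing pentagon consists of a path in $G[B]$ which joins two terminals and has at most four vertices, two edges of $\partial B$, and a path in $G[Y]$.

\textbf{Type I.} The graph $G[B]-v$ is bipartite. So the only pentagons in $G[B]$ are the four through $v$. Each terminal lies on one of them, and each of $v_2$ and $v_3$ lies on two.

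The neighbours in $B$ of the terminals form the independent set $\{a_1,b_1,v_2,v_3\}$, which contains no terminal. A crossing pentagon therefore meets $B$ in one of the paths
\[a_2a_1a_3,\qquad b_2b_1b_3,\qquad a_2v_2b_2,\qquad a_3v_3b_3.\]
The ends of each of these paths belong to different pairs, so the edge of the pentagon in $G[Y]$ is $g$. Each path lies on at most one crossing pentagon, and each terminal lies on two of the paths. It follows that no terminal is heavy.

If both $v_2$ and $v_3$ were on crossing pentagons, then $g=a_2'b_2'=b_3'a_3'$. This would give $a_2'=b_3'$ and $b_2'=a_3'$, and hence $n=12$, contrary to Claim 1. So some $y\in\{v_2,v_3\}$ has $p(y)=2$ and $j(y)=0$. We move one unit of charge from $y$ to $v$. Observe that $y$ has charge 1, that $v$ is its only heavy neighbour, and that the two free pentagons through $y$ share two edges.

\textbf{Type II.} Let $C=vv_1b_1b_2v_2$. This is the only pentagon in $G[B]$ through $b_1$. The only paths in $G[B]$ which contain $b_1$, join two terminals and have at most four vertices are $b_1b_2$ and $b_1v_1a_1a_3$. The latter lies on no crossing pentagon, since $b_1'\in Y_1$ and $a_3'\in Y_2$ are distinct. Therefore, every crossing pentagon through $b_1$ contains the path $b_1'b_1b_2b_2'$. At most one such pentagon is free, and if there is one, then $b_1'\in U$. Consequently, $p(b_1)+j(b_1)\leq 2$.

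By symmetry, the same holds for $b_2$. Both $b_1$ and $b_2$ thus have charge at least 1, and we move $1/2$ from each of them to $v$. Observe that if one of them lies on two free pentagons, then these share exactly one edge.

\smallskip
By the two observations, no vertex sends charge to heavy vertices of both types. A vertex sending charge to type I does so only once. In type II, each of $v$, $v_1$ and $v_2$ lies on at least three free pentagons, whereas $b_1$ and $b_2$ lie on at most two. So the pentagon $C$ determines the edge $b_1b_2$, and hence the opposite vertex $v$. A vertex sending charge to type II lies on at most two free pentagons, and so it sends $1/2$ at most twice. All final charges are therefore non-negative, which proves the claim.
\claimend

We can now construct a frugal 2-factor of $G$. Let $k$ be the number of fragments, let $\ell$ be the number of edges joining two different fragments, and let $f$ be the number of free pentagons in $G[U]$. Then,
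\[n=9k+|U|,\qquad \sum_{u\in U}p(u)=5f,\qquad \sum_{u\in U}j(u)=3k-2\ell,\]
and Claim 6 gives
\begin{equation}\label{eq count}
5f\leq 3|U|-3k+2\ell.
\end{equation}

Let $G^*$ be the cubic graph obtained from $G$ by replacing every fragment by a triangle, with one of the three edges leaving the fragment attached to each of its vertices. We call these triangles \emph{special}. The graph $G^*$ is 3-edge-connected. Indeed, suppose that a cut separates one vertex of a special triangle from the other two. Either this vertex is alone on its side, or moving it to the other side makes the cut smaller. A cut which splits no special triangle corresponds to a cut of $G$ of the same size.

We define a weighting $x$ of $G^*$. The $\ell$ edges joining two different special triangles receive weight $2/5$. All other edges outside the special triangles receive weight $1/3$. If the edges leaving a special triangle $z_1z_2z_3$ at $z_1,z_2,z_3$ have weights $x_1,x_2,x_3$, respectively, then we put
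\[x(z_2z_3)=\frac{1+x_1-x_2-x_3}{2},\]
and we define $x(z_1z_3)$ and $x(z_1z_2)$ symmetrically.

\claim{7}{The weighting $x$ is a fractional perfect matching of $G^*$.}
The weights at every vertex add up to 1. Every weight is at least $\frac12\left(1+\frac13-\frac45\right)=\frac4{15}$, and so every cut with at least five edges has weight greater than 1.

It remains to consider $\partial S$ when $|\partial S|=3$ and both sides have more than one vertex. Such a cut splits no special triangle, since otherwise moving one vertex would give a smaller cut. Hence, each of its three edges has weight at least $1/3$.
\claimend

Let $M^*$ be a random perfect matching of $G^*$ containing each edge $e$ with probability $x(e)$. For a special triangle $T$, the number $|M^*\cap\partial T|$ is 1 or 3, and so it equals 3 with probability $(x(\partial T)-1)/2$. The sum of these probabilities over all special triangles is
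\[\frac12\cdot 2\ell\cdot\Bigl(\frac25-\frac13\Bigr)=\frac{\ell}{15}.\]

We turn $M^*$ into a perfect matching $M$ of $G$, keeping all its edges outside the special triangles. Let $Q$ be a fragment, and let $T$ be the corresponding triangle.
\begin{itemize}
\item If $|M^*\cap\partial T|=3$, we take the edges of $Q$ outside a Hamiltonian circuit of $Q$, which exists by (P2). The 2-factor $F$ complementary to $M$ then covers $Q$ by a circuit of length 9.
\item If $|M^*\cap\partial T|=1$, we complete the matching inside $Q$ according to a perfect matching of $P$, which exists by (P1). Then, exactly one circuit of $F$ lies inside $Q$, and it is a pentagon.
\end{itemize}
The expected number of pentagons of $F$ inside fragments is therefore $k-\ell/15$.

By Claim 2, any other circuit of $F$ of length 3 or 5 lies in $G[U]$, and so it is also a circuit of the 2-factor of $G^*$ complementary to $M^*$. All edges incident to $U$ have weight $1/3$, and a pentagon of $G[U]$ is free in $G^*$ if and only if it is free in $G$. By Lemma \ref{lemma sixth}, with probability 1 the 2-factor $F$ has no triangles, and the expected number of its pentagons in $G[U]$ is at most $f/6$. Using \eqref{eq count}, the expected number of all pentagons of $F$ is at most
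\[k-\frac{\ell}{15}+\frac f6\;\leq\; k-\frac{\ell}{15}+\frac{3|U|-3k+2\ell}{30}\;=\;\frac{9k+|U|}{10}\;=\;\frac n{10}.\]
Hence, some outcome of $F$ is a frugal 2-factor of $G$, contradicting the choice of $G$.
\end{proof}

We close with two consequences. The first is immediate, and the second also uses Proposition \ref{proposition lower}.

\begin{corollary}
Conjecture \ref{conjecture CL} is true, and no graph attains its bound.
\end{corollary}

\begin{corollary}
For every even $n\geq 22$, the largest 5-cyclicity of a 3-edge-connected cubic graph of order $n$ is exactly $\lfloor n/10\rfloor$.
\end{corollary}

\end{document}
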